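# One transporter suffices: a short proof that superselection sectors form a prefactorization algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Carmona and Schenkel proved that the superselection sectors of a Haag dual theory over a filtered orthogonal category form a locally constant prefactorization algebra of strict monoidal C\*-categories. We give a short, self-contained proof. Its central step is one equation, which moves only one of two sectors and treats objects and arrows together. The proof uses neither weak continuity nor faithfulness of the vacuum representation, and it needs only a one-sided form of the original geometric hypothesis. An example shows that the geometric hypothesis cannot be dropped altogether.

## 1. Introduction

### Previous results

The main result of Benini, Carmona and Schenkel [BCS, Theorem 3.11] organizes the categories of localized superselection sectors into a locally constant prefactorization algebra. It assumes Haag duality, a locally faithful vacuum representation, the existence of orthogonal regions, and a geometric condition. That condition lets two orthogonal regions both escape from a given region, along mutually orthogonal routes.

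Their proof is the only one I know of the theorem in this generality. It adapts the classical argument of Doplicher, Haag and Roberts ([DHR1, Lemma 2.2], [DHR2]; see [HM, §8] for an exposition), which shows that two sectors commute by moving both far away. Sector theory over general posets is developed in [GLRV] and [B+], and a lattice analogue of the theorem is proved in [BCNS]. The later paper [ACP] extends the operadic applications to Minkowski space and uses the theorem as an input.

### What is new

The original proof has two substantial parts: turning representations into endomorphisms, and showing that orthogonally localized objects and arrows commute. We replace each part by one identity.

| Step | In [BCS] | Here |
|---|---|---|
| Representations become endomorphisms | Invert $\pi_0$ on the local algebras, using faithfulness, then extend to the bicommutants by weak continuity. | The commutant identity (4), which also handles intertwiners and transportability. |
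| Orthogonal objects commute | Choose two transporters in orthogonal regions, expand both composites, and use $\rho_1(v_2)=v_2$, $\rho_2(v_1)=v_1$ and $v_1v_2=v_2v_1$. | One transporter and equation (3). |
| Orthogonal arrows commute | A separate computation. | Equation (3) at $x=1$. |

The idea behind (3) is to regard an intertwiner $T:\rho\to\rho'$ as the linear map $x\mapsto T\rho(x)$. Of two orthogonally localized such maps, one is locally of the form $x\mapsto axb$, and the other commutes with multiplication by $a$ and $b$. So the two maps commute.

This proves the theorem without local faithfulness and under a strictly weaker geometric condition. The prefactorization algebra is exactly that of [BCS], so the equivariant and $\mathbb E_n$ results derived from it there apply unchanged. We do not reprove those results.

Lemma 1 and the tensor product of endomorphisms are classical [DHR2], and we include their proofs. Moving only one of two charges is also familiar from the usual formula for the statistics operator (see, for example, [BE]). Here that device replaces the two-charge commutation argument.

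## 2. Statement

All algebras, homomorphisms and representations are unital.

**Regions.** An *orthogonal category* is a small category $\mathbf C$ with a set of cospans, called orthogonal, that is closed under transposition, precomposition and postcomposition. Assume that $\mathbf C$ is filtered.

Write $U\le V$ if there is a morphism $U\to V$. Write $U\perp Y$ if there is an orthogonal cospan with sources $U$ and $Y$. Then $\le$ is a directed preorder, $\perp$ is symmetric, and $U\le V\perp Y$ implies $U\perp Y$.

**Algebras.** Let $\mathfrak A$ be an algebraic quantum field theory over $\mathbf C$, that is, a functor to C\*-algebras under which orthogonal morphisms have commuting images. Let $A$ be its colimit, and let $A(U)\subseteq A$ be the image of $\mathfrak A(U)$. These subalgebras increase with $U$ and have dense union. Fix a representation $\pi_0:A\to B(H)$, and put
$$
M(U)=\pi_0(A(U))'',\qquad \mathcal M_0=\bigcup_U M(U),\qquad \mathcal M=\overline{\mathcal M_0}^{\,\|\cdot\|}.
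$$

**Sectors.** A representation of $A$ is *localized in $U$* if it acts on $H$ and agrees with $\pi_0$ on $A(Y)$ for every $Y\perp U$. It is then localized in every $V\ge U$. A representation is a *sector* if, for every $X$, it is unitarily equivalent to one localized in $X$.

Sectors and bounded intertwiners form a C\*-category $\mathbf{SSS}$. The sectors localized in $U$ form a full subcategory $\mathbf{SSS}(U)$. These are the categories of [BCS, Definitions 3.1 and 3.2].

The same definitions apply to $\mathcal M$, with subalgebras $M(U)$ and the identity representation as reference. Write $\Delta(U)$ for the C\*-category of sectors of $\mathcal M$ localized in $U$.

**Prefactorization algebras.** A prefactorization algebra of strict monoidal C\*-categories assigns such a category $F(U)$ to each $U$. To each tuple of pairwise orthogonal morphisms $(U_i\to V)_{i=1}^n$, with $n\ge0$, it assigns a strict monoidal \*-functor $\bigotimes_iF(U_i)\to F(V)$. These functors must respect identities, composition and permutations. The algebra is *locally constant* if the functors with $n=1$ are unitary equivalences.

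Here $\otimes$ is the maximal tensor product [D], with the factorwise monoidal structure. We use only its defining property: a \*-functor out of $\bigotimes_i F(U_i)$ is the same as a functor out of $\prod_iF(U_i)$ that is multilinear on arrows and preserves adjoints.

**Hypotheses.**

- **(O)** For every $U$ there is some $Y\perp U$.
- **(H)** *Haag duality:* $M(U)=\bigcap_{Y\perp U}M(Y)'$ for every $U$.
- **(E)** *One region can escape:* for all $U_1\perp U_2$ and all $W$, possibly after exchanging $U_1$ and $U_2$, there are $V$ and $X$ with
$$U_1\le V,\qquad X\le V,\qquad V\perp U_2,\qquad X\perp W.$$

**Theorem.** *Assume* (O) *and* (H).

**(a)** *The objects of $\Delta(U)$ are endomorphisms of $\mathcal M$, and its arrows lie in $M(U)$. It is a strict monoidal C\*-category with unit $\mathrm{id}$ and product*
$$
\rho\diamond\sigma=\rho\sigma,\qquad T\diamond S=T\rho(S)\qquad(T:\rho\to\rho',\ S:\sigma\to\sigma'). \tag{1}
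$$
*For $U\le V$, the inclusion $\Delta(U)\subseteq\Delta(V)$ is a strict monoidal unitary equivalence.*

**(b)** *If* (E) *also holds, the formulas*
$$
\bigotimes_{i=1}^n\Delta(U_i)\longrightarrow\Delta(V),\qquad T_1\otimes\dots\otimes T_n\longmapsto T_1\diamond\dots\diamond T_n \tag{2}
$$
*make $\Delta$ a locally constant prefactorization algebra of strict monoidal C\*-categories. For $n=0$, the functor selects the unit.*

**(c)** *The assignment $\rho\mapsto\rho\pi_0$, $T\mapsto T$ is an isomorphism $\Delta(U)\to\mathbf{SSS}(U)$, natural in $U$. The inclusion $\mathbf{SSS}(U)\subseteq\mathbf{SSS}$ is a unitary equivalence.*

Part (b) is the conclusion of [BCS, Theorem 3.11]. Parts (a) and (c) supply the constructions on which its statement rests [BCS, Lemma 3.3, Corollary 3.7, Proposition 3.8].

**The hypotheses of [BCS] imply ours.** Their Assumption 3.5 consists of (O), (H) and local faithfulness. Their Assumption 3.9 provides, for every orthogonal cospan $U_1\to\widetilde U\leftarrow U_2$, regions $V_i$ and $U_i'$ satisfying in particular
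$$
U_i\le V_i,\qquad U_i'\le V_i,\qquad U_i'\perp\widetilde U\quad(i=1,2),\qquad V_1\perp V_2 .
$$
Given $U_1\perp U_2$ and $W$, postcompose an orthogonal cospan so that its target $\widetilde U$ satisfies $W\le\widetilde U$. Then $V=V_1$ and $X=U_1'$ satisfy (E).

## 3. Proof

**Lemma 1.**

(i) *An intertwiner between two representations of $\mathcal M$ localized in $V$ lies in $M(V)$.*

(ii) *Let $\rho\in\Delta(U)$, and suppose that $X\perp W$ and $U,X\le V$. Then there is a unitary $v\in M(V)$ with $\rho(x)=v^*xv$ for all $x\in M(W)$.*

*Proof.* (i) For $y\in M(Y)$ with $Y\perp V$, the intertwining relation reads $Ty=yT$. Apply (H).

(ii) Let $v$ be a unitary intertwiner from $\rho$ to a representation localized in $X$. That representation is the identity on $M(W)$, and $v\in M(V)$ by (i). ∎

### Proof of (a)

By (O) and directedness, Lemma 1(ii) applies to every $W$. So each $\rho\in\Delta(U)$ maps $\mathcal M_0$ into itself, and by norm continuity it maps $\mathcal M$ into itself. By Lemma 1(i), the arrows of $\Delta(U)$ lie in $M(U)$. Thus $\Delta(U)$ is a full subcategory of $\operatorname{End}(\mathcal M)$, the C\*-category of \*-endomorphisms of $\mathcal M$ with intertwiners in $\mathcal M$.

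As for any C\*-algebra, (1) makes $\operatorname{End}(\mathcal M)$ strict monoidal. Indeed, $Tx'=x''T$ whenever $x'=\rho(x)$ and $x''=\rho'(x)$, which gives
$$
T\rho(S)\,\rho\sigma(x)=\rho'\sigma'(x)\,T\rho(S),\qquad
T'T\rho(S'S)=T'\rho'(S')\,T\rho(S),\qquad
(T\rho(S))^*=T^*\rho'(S^*).
$$
So $\diamond$ is a bilinear \*-functor. Its unit is $\mathrm{id}$, and both bracketings of $T\diamond S\diamond R$ equal $T\rho(S)\rho\sigma(R)$.

Clearly $\mathrm{id}\in\Delta(U)$. If $\rho,\sigma\in\Delta(U)$, then $\rho\sigma$ is localized in $U$. Given $X$, choose unitaries $v:\rho\to\rho'$ and $w:\sigma\to\sigma'$ with $\rho',\sigma'\in\Delta(X)$. They lie in $\mathcal M_0$ by Lemma 1(i) and directedness. Then $v\diamond w$ is a unitary from $\rho\sigma$ to $\rho'\sigma'$, which is localized in $X$. Hence $\Delta(U)$ is closed under $\diamond$.

Finally, the full inclusion $\Delta(U)\subseteq\Delta(V)$ is a unitary equivalence, because every sector is by definition unitarily equivalent to one localized in $U$. ∎

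### Proof of (b)

For an arrow $T:\rho\to\rho'$ of $\Delta(U)$, define
$$
L_T:\mathcal M_0\to\mathcal M_0,\qquad L_T(x)=T\rho(x).
$$

**Lemma 2.** *If $U_1\perp U_2$, and $T:\rho\to\rho'$ and $S:\sigma\to\sigma'$ are arrows of $\Delta(U_1)$ and $\Delta(U_2)$ respectively, then $L_SL_T=L_TL_S$.*

*Proof.* Given $x\in\mathcal M_0$, choose $W$ such that $M(W)$ contains $x$, $L_T(x)$ and $L_S(x)$. The claim is symmetric, so we may take $V$ and $X$ as displayed in (E). Lemma 1 gives $T\in M(V)$ and a unitary $v\in M(V)$ such that $L_T(y)=Tv^*yv$ for all $y\in M(W)$.

Since $V\perp U_2$, the elements of $M(V)$ are fixed by $\sigma$. By (H), they also commute with $S\in M(U_2)$. Thus $L_S(axb)=aL_S(x)b$ for all $a,b\in M(V)$, and
$$
L_SL_T(x)=L_S(Tv^*xv)=Tv^*L_S(x)\,v=L_TL_S(x). \tag{3}
$$
∎

For identity arrows, (3) says that $\sigma\rho=\rho\sigma$ on $\mathcal M_0$, and hence on $\mathcal M$. For arbitrary arrows and $x=1$, it says that $S\diamond T=T\diamond S$.

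Now let $(U_i\to V)_{i=1}^n$ be pairwise orthogonal. Formula (2) defines a \*-functor by (a). The arrows of $\Delta(V)$ form a monoid under $\diamond$, and we have just shown that the arrows of the $\Delta(U_i)$ form pairwise commuting submonoids.

The multiplication map from a product of pairwise commuting submonoids is a homomorphism, and it does not depend on the order of the factors. Equalities of \*-functors can be tested on elementary tensors of arrows. So (2) is strict monoidal and respects permutations. It respects composition and identities because $\diamond$ is strictly associative and unital. Local constancy was proved in (a). ∎

### Proof of (c)

The inclusion $\mathbf{SSS}(U)\subseteq\mathbf{SSS}$ is a unitary equivalence by the definition of a sector. Since $\pi_0(A(Y))\subseteq M(Y)$, composition with $\pi_0$ is a \*-functor $\Delta(U)\to\mathbf{SSS}(U)$, and it is natural in $U$. We construct its inverse.

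Call a unitary $v$ on $H$ a *frame for $\pi$ on $W$* if $\pi(a)=v^*\pi_0(a)v$ for all $a\in A(W)$. A sector $\pi$ on $H$ has a frame on every $W$: take a unitary that localizes it in some $X\perp W$.

Let $T:\pi\to\pi'$ be an intertwiner of sectors on $H$, with frames $v$ and $v'$ on $W$. Then $v'Tv^*$ commutes with $\pi_0(A(W))$. By the definition of the bicommutant, it commutes with $M(W)$. That is,
$$
T\,(v^*xv)=(v'^*xv')\,T\qquad\text{for all }x\in M(W). \tag{4}
$$

Set $\widehat\pi(x)=v^*xv$ for $x\in M(W)$. By (4) with $T=1$, this does not depend on the frame. It does not depend on $W$ either, since a frame on a common upper bound of two regions is a frame on both. So $\widehat\pi$ is an isometric representation of $\mathcal M_0$. It extends to $\mathcal M$ by norm continuity, and $\widehat\pi\pi_0=\pi$.

By (4), every intertwiner $\pi\to\pi'$ is an intertwiner $\widehat\pi\to\widehat{\pi'}$. If $\pi$ is localized in $X$, then $1$ is a frame on every $Y\perp X$, so $\widehat\pi$ is localized in $X$. These two facts show that $\pi\mapsto\widehat\pi$, $T\mapsto T$ is a \*-functor $\mathbf{SSS}(U)\to\Delta(U)$.

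Finally, for $\rho\in\Delta(U)$, the unitaries of Lemma 1(ii) are frames for $\rho\pi_0$. Hence $\widehat{\rho\pi_0}=\rho$, and the two functors are mutually inverse. ∎

This completes the proof of the theorem.

## 4. The geometric hypothesis

Nothing in this section is used in the proof above.

### (E) is strictly weaker than the two-sided condition

Consider the nonempty bounded open intervals in $(0,\infty)$, with disjointness as orthogonality. Condition (E) holds, because the right-hand one of two disjoint intervals can be extended to the right past any $W$.

Assumption 3.9 of [BCS] fails for $U_1=(0,1)$, $U_2=(1,2)$ and $\widetilde U=(0,2)$. It forces $V_1=U_1$, which contains no interval disjoint from $\widetilde U$.

### (E) cannot be omitted

**Proposition.** *There is a locally faithful theory over a directed poset, satisfying* (O) *and* (H)*, for which the functor $\Delta$ of part* (a) *does not extend to a prefactorization algebra of strict monoidal C\*-categories.*

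*Proof.* Suppose such an extension exists, and let $\mu$ be a binary structure map. Composing with the nullary maps gives $\mu(\rho\otimes\mathrm{id})=\rho$ and $\mu(\mathrm{id}\otimes\sigma)=\sigma$. Strict monoidality then forces $\rho\sigma=\mu(\rho\otimes\sigma)=\sigma\rho$, as in the Eckmann–Hilton argument. So it suffices to find two orthogonally localized sectors that do not commute.

*The theory.* Let $K$ be the Hilbert space whose orthonormal basis consists of the finitely supported binary sequences $s=(s_1,s_2,\dots)$. Grade $K$ and its operators by the parity of $\sum_j s_j$. Let $X_j$ flip the $j$-th bit, and define diagonal operators
$$
Z_j=(-1)^{s_j},\qquad D=(-1)^{s_1s_2s_3}.
$$
For a finite nonempty set $I$ of indices, let $F_I$ be the matrix algebra generated by the $X_j$ and $Z_j$ with $j\in I$.

The regions are the algebras $F_I$ and $DF_ID$, ordered by inclusion. This poset is directed, since $DF_ID\subseteq F_{I\cup\{1,2,3\}}$. Let $\mathfrak A(R)=R_+$ be the even part of $R$, and declare
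$$
R\perp Q\iff [R,Q_+]=0=[R_+,Q].
$$
This relation is symmetric and passes to smaller regions. Let $\pi_0$ be restriction to the even subspace $H\subseteq K$.

*The hypotheses.* Conjugation by $D$ is a symmetry of all these data, so it suffices to check the hypotheses at the regions $F_I$. We have $F_J\perp F_I$ whenever $J\cap I=\varnothing$, which gives (O).

Decompose $H=\bigoplus_t H_t$ according to the configuration $t$ outside $I$. Then $H_t$ is a copy of the subspace of $\ell^2(\{0,1\}^I)$ with the same parity as $t$. Both parities occur, so $\pi_0$ is faithful on $(F_I)_+$.

An operator on $H$ that commutes with every $Z_j$, $j\notin I$, is block diagonal in this decomposition. If it also commutes with every $X_jX_k$, $j,k\notin I$, then its block at $t$ depends only on the parity of $t$. It therefore lies in $\pi_0((F_I)_+)$. This proves the inclusion $\supseteq$ in (H), and the other inclusion follows from the definition of $\perp$.

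The local algebras are finite-dimensional and faithfully represented, so $\pi_0$ identifies $A$ with $\mathcal M$.

*The sectors.* Every region $R$ contains an odd unitary $\psi$. The automorphism $\operatorname{Ad}\psi$ of $A$ is localized in $R$, by the definition of $\perp$. Any two such automorphisms are intertwined by the even unitary $\psi'\psi^*$. Hence $\operatorname{Ad}\psi\in\Delta(R)$.

Take $R_1=F_{\{1\}}$ and $R_2=DF_{\{2\}}D$. The even part of $R_i$ is spanned by $1$ and $Z_i$. Since $Z_1$ commutes with $R_2$ and $Z_2$ commutes with $R_1$, we have $R_1\perp R_2$. The odd unitaries
$$
\psi_1=X_1\in R_1,\qquad \psi_2=DX_2D=X_2(-1)^{s_1s_3}\in R_2
$$
satisfy $\psi_1\psi_2=Z_3\psi_2\psi_1$. The automorphism $\operatorname{Ad}Z_3$ of $A$ is nontrivial, because it sends $X_3X_4$ to $-X_3X_4$. So $\operatorname{Ad}\psi_1$ and $\operatorname{Ad}\psi_2$ do not commute. ∎
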